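\documentclass[11pt, leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Zp}{\mathbb{Z}_{\geq 0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Minkowski difference weight formulas}
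\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex Kac--Moody algebra and $V$ an arbitrary highest weight $\g$-module. Teja [arXiv:2409.12802] determined all sets $J$ of Dynkin nodes for which $\wt V$ is the Minkowski difference of its $J$-supported part and the cone of positive roots not supported on $J$. We prove this theorem in full, using only $\mathfrak{sl}_2$-theory and the PBW theorem. The idea is to take a maximal weight present in one module and absent from another, and to divide the first module by its largest submodule missing that weight. All the relevant lowering operators act injectively on the quotient, and this forces the weight to have independent support. The argument assumes no earlier weight formula. It also reproves: 1)~the Dhillon--Khare formula for simple modules; 2)~the Khare--Teja formula for all $V$; 3)~Teja's classification of the modules having the weights of a parabolic Verma module.
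\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, with statements and discussion of the results}\label{S1}

Let $\g$ be any complex Kac--Moody algebra, symmetrizable or not, with Cartan subalgebra $\h$, positive roots $\Delta^+$ and set of Dynkin nodes $\I$. To $i\in\I$ belong a simple root $\alpha_i$, a coroot $\alpha_i^\vee$ and Chevalley generators $e_i,f_i$. We fix $\lambda\in\h^*$. The letter $V$ always denotes a nonzero quotient of the Verma module $M(\lambda)$, and $\wt V$ is its set of weights. For $J\subseteq\I$, put $J^c=\I\setminus J$ and
\[
\Pi_J=\{\alpha_j\mid j\in J\},\qquad \Delta_J^+=\Delta^+\cap\mathbb{Z}\Pi_J,\qquad \wt_JV=\wt V\cap(\lambda-\Zp\Pi_J).
\]

The purpose of this paper is to give a short, self-contained proof of the main theorem of Teja \cite[Theorem C]{Teja}, which is Theorem \ref{thmB} below. We derive it from a comparison principle, Theorem \ref{thmA}. Further applications of that principle are collected in Theorem \ref{thmC}.

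\subsection*{Simples, parabolic Vermas, and the decomposition problem}

Let $J_\lambda=\{i\in\I\mid\lambda(\alpha_i^\vee)\in\Zp\}$. For $J\subseteq J_\lambda$, the parabolic Verma module $M(\lambda,J)$ is induced from the parabolic subalgebra attached to $J$. So, by the PBW theorem, $V=M(\lambda,J)$ satisfies the \emph{Minkowski difference formula}
\begin{equation}\label{Mink}
\wt V\ =\ \wt_JV\ -\ \Zp\big(\Delta^+\setminus\Delta_J^+\big).
\end{equation}
Khare \cite{Khare}, in finite type, and Dhillon--Khare \cite{DK}, in general, proved that the simple module $L(\lambda)$ has the same weights as $M(\lambda,J_\lambda)$. Hence it satisfies \eqref{Mink} with $J=J_\lambda$. Teja \cite{Moving, Teja} showed that every $V$ does so, and then settled the following question.

\begin{problem}[{\cite[Problem 1(c)]{Teja}}]\label{P1}
Given $V$, find all $J\subseteq\I$ for which \eqref{Mink} holds.
\end{problem}

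The answer is expressed through a finite list of weights. Call $H\subseteq\I$ \emph{independent} if no two of its nodes are adjacent in the Dynkin diagram.

\begin{definition}[\cite{KT, Teja}]\label{Dholes}
For an independent set $H\subseteq J_\lambda$, let
\[
\lambda_H=\lambda-\sum_{i\in H}\big(\lambda(\alpha_i^\vee)+1\big)\alpha_i,\qquad f_H=\prod_{i\in H}f_i^{\lambda(\alpha_i^\vee)+1}.
\]
Such an $H$ is a \emph{hole} of $V$ if $\lambda_H\notin\wt V$. The union of the holes of $V$ that are minimal under inclusion is denoted by $J_V$. Thus $J_V\subseteq J_\lambda$.
\end{definition}

\subsection*{Comparing the weights of two modules}

Order $\h^*$ as usual: $\mu\preceq\nu$ if $\nu-\mu\in\Zp\Pi_\I$.

\begin{thmx}\label{thmA}
Let $X$ and $Y$ be nonzero $\g$-modules, each generated by highest weight vectors of weight $\lambda$. Then every maximal element of $\wt Y\setminus\wt X$ equals $\lambda_H$ for some independent $H\subseteq J_\lambda$.

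Consequently, $\wt Y\subseteq\wt X$ if and only if every $\lambda_H$ that lies in $\wt Y$ also lies in $\wt X$.
\end{thmx}

For Theorem \ref{thmB} one needs only highest weight modules $X$ and $Y$. Allowing several generators does not lengthen the proof, and is used in Theorem \ref{thmC}(c).

\subsection*{All Minkowski difference formulas}

Here is the solution of Problem \ref{P1}.

\begin{thmx}[{Teja \cite[Theorems A and C]{Teja}}]\label{thmB}
For every $\g$, $\lambda$, $V$ and $J\subseteq\I$, the following are equivalent:
\begin{itemize}
\item[(i)] $J\supseteq J_V$;
\item[(ii)] $\wt V=\wt_JV-\Zp\big(\Delta^+\setminus\Delta_J^+\big)$;
\item[(iii)] $\wt_JV-\Zp\Pi_{J^c}\subseteq\wt V$.
\end{itemize}
In particular, {\rm(ii)} holds for $J=J_V$ and for $J=J_\lambda$. Moreover, $\lambda-\Zp\Pi_K\subseteq\wt V$ for every $K\subseteq J_V^c$.
\end{thmx}

In the labelling of \cite{Teja}, the equivalence of (i) and (ii) is (CJ), the case $J=J_V$ is (CV), and the last sentence is (C0). These three statements make up Theorem C there. The case $J=J_\lambda$ is (A1), and the equivalence of (ii) and (iii) is (A2).

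\begin{example}[from \cite{Teja}]\label{Ex}
Let $\g=\mathfrak{sl}_3(\mathbb{C})$, and let $V$ be the quotient of $M(0)$ by the submodule generated by $f_1^2f_2M(0)_0$. This module has no holes, so $\wt V=\wt M(0)$ by Theorem \ref{thmB}. Yet $f_1$ does not act injectively on $V$. Thus the theorem cannot be explained by injectivity of the $f_i$, $i\notin J_V$, on $V$ itself. Our proof obtains injectivity on a quotient that depends on the weight under study.
\end{example}

\subsection*{Further applications}

For $\beta=\sum_i c_i\alpha_i$, write $\supp\beta=\{i\mid c_i\neq0\}$. Given $J\subseteq J_\lambda$, let $\Sigma_J$ be the set of $\nu\preceq\lambda$ for which $\supp(\lambda-\nu)$ is independent and disjoint from $J$. As in \cite{Teja}, let $N(\lambda,J)$ be the largest submodule of $M(\lambda)$ having no weight in $\Sigma_J$.

\begin{thmx}\label{thmC}
Let $\g$, $\lambda$ and $V$ be arbitrary.
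\begin{itemize}
\item[(a)] For $K\subseteq\I$, we have $\lambda-\Zp\Pi_K\subseteq\wt V$ if and only if $K$ contains no hole of $V$.
\item[(b)] {\rm(Teja \cite[Theorem B]{Teja}.)} For $J\subseteq J_\lambda$,
\[
\wt V=\wt M(\lambda,J)\quad\iff\quad M(\lambda,J)\twoheadrightarrow V\twoheadrightarrow M(\lambda)/N(\lambda,J).
\]
\item[(c)] {\rm(Khare--Teja \cite[Theorem A]{KT}.)} The set $\wt V$ is the union of the sets $\wt M(\lambda,J)$, over all $J\subseteq J_\lambda$ that meet every hole of $V$. In particular {\rm(Dhillon--Khare \cite{DK})}, $\wt L(\lambda)=\wt M(\lambda,J_\lambda)$.
\end{itemize}
\end{thmx}

\subsection*{Relation to earlier proofs}

The proof of Theorem \ref{thmB} in \cite{Teja} first establishes (A1), (A2) and the full-weights criterion (B0), the first two by means of the parabolic partial sum property of root systems. It then runs a six-step induction along chains of highest weight submodules. That induction uses local composition series, a commutation identity derived from the Serre relations, and the Dhillon--Khare formula.

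The closest other work is that of Khare--Teja \cite{KT}. Their formula shows that the holes of $V$ determine $\wt V$, so it contains the second assertion of Theorem \ref{thmA} for highest weight modules. One could therefore deduce Theorem \ref{thmB} from \cite{KT}, but this would only move the difficulty into that formula, which relies on the integrable slice decomposition of $\wt M(\lambda,J)$. See Pal--Teja \cite[Section 2]{PT} for an account, and \cite[Proposition 5.5]{PT} for Minkowski difference formulas over Borcherds--Kac--Moody algebras.

The proof below uses none of these results. It does not even use the description of the weights of integrable modules in \cite[Proposition 11.2]{Kac}.

\begin{remark}[Sources of the ideas]
(1) The dichotomy between injective and locally nilpotent actions of root vectors is a standard tool for weight modules; see Fernando \cite{Fernando}. Dividing by the largest submodule that misses a given weight is also a familiar device: for the weight $\lambda$ it produces $L(\lambda)$.

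(2) The two $\mathfrak{sl}_2$-computations in Step 3 of Section \ref{S3} adapt those in Lemma 3.2 and in the proof of (B0) in \cite{Teja}. The first of them goes back to \cite{Khare, DK}. The induced module of Section \ref{S4} appears, for $J=J_\lambda$, in the remark following \cite[Theorem A]{Teja}.

(3) Our contribution is the reduction in Steps 1 and 2 of Section \ref{S3}. To our knowledge it is new, and it is what replaces the machinery listed above.
\end{remark}

\section{Notation and preliminaries}\label{S2}

\subsection{Kac--Moody algebras}
We use the following facts from \cite[Chapters 1 and 3]{Kac}.
\begin{itemize}
\item[(F1)] We have $\g=\n^-\oplus\h\oplus\n^+$, where $\n^-$ is generated by the $f_i$ and $\n^+$ by the $e_i$. The simple roots are linearly independent. Each $(e_i,\alpha_i^\vee,f_i)$ is an $\mathfrak{sl}_2$-triple, and $[e_i,f_j]=0$ for $i\neq j$.
\item[(F2)] If distinct nodes $i,j$ are adjacent, then $\alpha_j(\alpha_i^\vee)$ and $\alpha_i(\alpha_j^\vee)$ are negative integers. Otherwise both vanish and $[f_i,f_j]=0$.
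\item[(F3)] Each $\ad f_i$ is locally nilpotent on $\g$.
\end{itemize}
As in \cite{Teja}, we take $\I$ finite. The proofs are unchanged for infinite $\I$, if the sets $H$ in Definition \ref{Dholes} are required to be finite. They also apply to every Lie algebra between the one presented by the Serre relations and $\g$.

\subsection{Highest weight modules}
Submodules and quotients of weight modules are weight modules. Let $X$ be generated by highest weight vectors of weight $\lambda$. Then $\n^+X_\lambda=0$ and $X=U(\n^-)X_\lambda$. So $X_\mu$ is spanned by the vectors
\begin{equation}\label{monomials}
f_{i_1}\cdots f_{i_m}v,\qquad v\in X_\lambda,\quad \alpha_{i_1}+\cdots+\alpha_{i_m}=\lambda-\mu.
\end{equation}
In particular $\wt X\subseteq\lambda-\Zp\Pi_\I$, and each $e_i$ acts locally nilpotently on $X$. Every nonempty subset of $\lambda-\Zp\Pi_\I$ has a maximal element, namely any $\mu$ in it with $\lambda-\mu$ of least height.

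Let $v_\lambda$ be a highest weight vector of $V$. By \eqref{monomials} and (F2), the space $V_{\lambda_H}$ is spanned by $f_Hv_\lambda$. Therefore
\begin{equation}\label{hole}
H\text{ is a hole of }V\quad\iff\quad f_Hv_\lambda=0.
\end{equation}
Hence $\emptyset$ is not a hole, and an independent subset of $J_\lambda$ that contains a hole is itself a hole.

\subsection{Rank one tools}
Suppose that $e_iy=0$ and $\alpha_i^\vee y=ny$, where $n\in\mathbb{C}$. Then for $c\geq1$,
\begin{equation}\label{sl2}
e_if_i^cy=c\,(n+1-c)\,f_i^{c-1}y,\qquad e_i^cf_i^cy=c!\;n(n-1)\cdots(n-c+1)\,y.
\end{equation}
The next two lemmas are standard.

\begin{lemma}\label{Lstring}
Let $X$ be a weight module on which $e_i$ is locally nilpotent. If $\nu\in\wt X$ and $n=\nu(\alpha_i^\vee)\in\Zp$, then $\nu-k\alpha_i\in\wt X$ for $k=0,1,\dots,n$.
\end{lemma}

\begin{proof}
Take $0\neq x\in X_\nu$, and let $p\geq 0$ be largest with $y=e_i^px\neq0$. Then $e_iy=0$ and $\alpha_i^\vee y=(n+2p)y$. Since $p+k\leq n+2p$, \eqref{sl2} shows that $f_i^{p+k}y\neq0$. This vector has weight $\nu-k\alpha_i$.
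\end{proof}

\begin{lemma}\label{Ltorsion}
Let $E$ be a weight module on which $e_i$ is locally nilpotent. The vectors killed by some power of $f_i$ form a $\g$-submodule $\Gamma_i(E)$. If $\mu\in\wt\Gamma_i(E)$, then $n=\mu(\alpha_i^\vee)$ is an integer and $\mu-n\alpha_i\in\wt E$.
\end{lemma}

\begin{proof}
For $a\in\g$ and $x\in E$ we have $f_i^max=\sum_k\binom{m}{k}\big((\ad f_i)^ka\big)f_i^{m-k}x$. So the first claim follows from (F3). A nonzero vector in $\Gamma_i(E)_\mu$ generates a finite-dimensional module over the $\mathfrak{sl}_2$ attached to $i$. The eigenvalues of $\alpha_i^\vee$ on this module are integers, symmetric about $0$, which gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{thmA}: Maximal missing weights}\label{S3}

The second assertion follows from the first, since $\wt Y\setminus\wt X$ has a maximal element whenever it is nonempty. So let $\mu$ be a maximal element of this set. Then $\mu\notin\wt X$, and
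\begin{equation}\label{max}
\nu\in\wt Y\ \text{ and }\ \nu\succ\mu\quad\implies\quad\nu\in\wt X.
\end{equation}
Write $\mu=\lambda-\sum_{i\in S}c_i\alpha_i$ with all $c_i\geq1$.

Let $N$ be the sum of all submodules of $Y$ that do not have $\mu$ as a weight, and put $E=Y/N$. Then $N_\mu=0$, while every submodule of $Y$ strictly containing $N$ has $\mu$ as a weight. Thus $E_\mu\neq0$, and \emph{$\mu$ is a weight of every nonzero submodule of $E$.}

\medskip\noindent
\underline{Step 1}: \emph{If $\mu+\alpha_i\in\wt Y$, then $f_i$ acts injectively on $E$.}

Suppose not. Then $\Gamma_i(E)$ is a nonzero submodule, so it has $\mu$ as a weight. By Lemma \ref{Ltorsion}, $n=\mu(\alpha_i^\vee)$ is an integer and $\mu-n\alpha_i\in\wt Y$. Put $k=1$ if $n\geq0$, and $k=-n$ if $n<0$. In both cases $\nu=\mu+k\alpha_i$ is a weight of $Y$, and
\[
1\ \leq\ k\ \leq\ n+2k\ =\ \nu(\alpha_i^\vee).
\]
By \eqref{max}, $\nu\in\wt X$. Lemma \ref{Lstring} now gives $\mu=\nu-k\alpha_i\in\wt X$, a contradiction.

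\medskip\noindent
\underline{Step 2}: \emph{Every $\nu$ with $\mu\prec\nu\preceq\lambda$ is a weight of $X$.}

Choose a nonzero vector $f_{i_1}\cdots f_{i_m}w\in E_\mu$ with $w\in E_\lambda$. Then $\{i_1,\dots,i_m\}=S$. We show by induction on $r\geq 1$ that $f_{i_r}$ acts injectively on $E$. If $f_{i_1},\dots,f_{i_{r-1}}$ do so, then
\[
f_{i_1}\cdots f_{i_{r-1}}\,\big(f_{i_{r+1}}\cdots f_{i_m}w\big)\ \neq\ 0,
\]
because the vector in parentheses is nonzero. Hence $\mu+\alpha_{i_r}\in\wt E\subseteq\wt Y$, and Step 1 shows that $f_{i_r}$ is injective.

Consequently no monomial in the $f_i$, $i\in S$, kills $w$, and so $\lambda-\Zp\Pi_S\subseteq\wt Y$. This set contains every $\nu$ with $\mu\prec\nu\preceq\lambda$. By \eqref{max}, all such $\nu$ lie in $\wt X$.

\medskip\noindent
\underline{Step 3}: \emph{$S$ is an independent subset of $J_\lambda$, and $\mu=\lambda_S$.}

Fix $i\in S$. By Step 2 there is a nonzero vector $uv\in X_{\mu+c_i\alpha_i}$, where $v\in X_\lambda$ and $u$ is a monomial in the $f_j$, $j\in S\setminus\{i\}$. Since $e_i$ commutes with $u$, it kills $uv$. As $X_\mu=0$, we have
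\[
u\,f_i^{c_i}v=0\qquad\text{and}\qquad f_i^{c_i}\,uv=0.
\]
Apply $e_i^{c_i}$ to both equations. By \eqref{sl2}, the two numbers
\[
\lambda(\alpha_i^\vee)\qquad\text{and}\qquad(\mu+c_i\alpha_i)(\alpha_i^\vee)=\lambda(\alpha_i^\vee)+\sum_{j\in S\setminus\{i\}}c_j\,\big|\alpha_j(\alpha_i^\vee)\big|
\]
both lie in $\{0,1,\dots,c_i-1\}$. So $i\in J_\lambda$, and $c_j<c_i$ for every $j\in S$ adjacent to $i$. This holds for all $i\in S$, and adjacency is symmetric. Hence $S$ is an independent subset of $J_\lambda$.

Finally, fix $i\in S$ again. The $f_j$, $j\in S$, are now known to commute. So Step 2 gives a nonzero vector $uf_i^{c_i-1}v\in X_{\mu+\alpha_i}$, where $u=\prod_{j\in S\setminus\{i\}}f_j^{c_j}$ and $v\in X_\lambda$. Since $uf_i^{c_i}v\in X_\mu=0$,
\[
0\ =\ e_i\,uf_i^{c_i}v\ =\ c_i\big(\lambda(\alpha_i^\vee)+1-c_i\big)\,uf_i^{c_i-1}v.
\]
Thus $c_i=\lambda(\alpha_i^\vee)+1$ for all $i\in S$. That is, $\mu=\lambda_S$. \qed

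\section{Proof of Theorem \ref{thmB}: All Minkowski difference formulas}\label{S4}

\noindent
\underline{(i) $\Rightarrow$ (ii)}: Write $\g=\mathfrak{u}_J^-\oplus\p_J$, where
\[
\mathfrak{u}_J^-=\bigoplus_{\alpha\in\Delta^+\setminus\Delta_J^+}\g_{-\alpha},\qquad \p_J=\h\oplus\n^+\oplus\bigoplus_{\alpha\in\Delta_J^+}\g_{-\alpha}.
\]
The $\p_J$-module $V_J=U(\p_J)v_\lambda$ is the sum of the weight spaces $V_\mu$ with $\mu\in\wt_JV$. The induced module
\[
Y=U(\g)\otimes_{U(\p_J)}V_J
\]
is a highest weight module generated by $1\otimes v_\lambda$, and it maps onto $V$. By the PBW theorem, $Y\simeq U(\mathfrak{u}_J^-)\otimes V_J$ as $\h$-modules. Hence
\[
\wt V\ \subseteq\ \wt Y\ =\ \wt_JV-\Zp\big(\Delta^+\setminus\Delta_J^+\big).
\]
By Theorem \ref{thmA}, the reverse inclusion follows once we show that every hole $H$ of $V$ is a hole of $Y$. Choose a minimal hole $H_0\subseteq H$ of $V$. Then $H_0\subseteq J_V\subseteq J$, so $f_{H_0}\in U(\p_J)$. By \eqref{hole},
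\[
f_H(1\otimes v_\lambda)\ =\ f_{H\setminus H_0}\otimes f_{H_0}v_\lambda\ =\ 0,
\]
and $H$ is a hole of $Y$, as required.

\medskip\noindent
\underline{(ii) $\Rightarrow$ (iii)}: This holds because $\Pi_{J^c}\subseteq\Delta^+\setminus\Delta_J^+$.

\medskip\noindent
\underline{(iii) $\Rightarrow$ (i)}: Suppose that a minimal hole $H$ is not contained in $J$. Then $H\cap J$ is a proper subset of $H$, so it is not a hole, and $\lambda_{H\cap J}\in\wt_JV$. Now (iii) gives $\lambda_H\in\lambda_{H\cap J}-\Zp\Pi_{J^c}\subseteq\wt V$, a contradiction.

\medskip
The sets $J_V$ and $J_\lambda$ satisfy (i), hence (ii) and (iii). The last sentence of the theorem follows from (iii) for $J=J_V$, since $\lambda\in\wt_{J_V}V$. \qed

\medskip
This completes the proof of Teja's theorem. The remaining section is not needed for it.

\section{Proof of Theorem \ref{thmC}: Weight-sets and parabolic Verma modules}\label{S5}

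Let $m_\lambda$ be a highest weight vector of $M(\lambda)$. For $J\subseteq J_\lambda$, the module $M(\lambda,J)$ is the quotient of $M(\lambda)$ by the submodule $\sum_{j\in J}U(\n^-)f_{\{j\}}m_\lambda$. If $\nu$ is a weight of this submodule, then $\supp(\lambda-\nu)$ meets $J$. Together with \eqref{hole}, this shows that for independent $H\subseteq J_\lambda$,
\begin{equation}\label{pvm}
\lambda_H\in\wt M(\lambda,J)\quad\iff\quad H\cap J=\emptyset.
\end{equation}

\medskip\noindent
\underline{Part (a)}: If $K$ contains a hole $H$, then $\lambda_H$ lies in $\lambda-\Zp\Pi_K$ but not in $\wt V$. Conversely, suppose that $(\lambda-\Zp\Pi_K)\setminus\wt V$ is nonempty, and let $\mu$ be maximal in it. Every $\nu$ with $\mu\preceq\nu\preceq\lambda$ lies in $\lambda-\Zp\Pi_K$, so $\mu$ is also maximal in $\wt M(\lambda)\setminus\wt V$. By Theorem \ref{thmA}, $\mu=\lambda_H$ for some $H$. This $H$ is a hole contained in $K$.

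\medskip\noindent
\underline{Part (b)}: Write $V=M(\lambda)/N$. By Theorem \ref{thmA} and \eqref{pvm}, $\wt V=\wt M(\lambda,J)$ if and only if the holes of $V$ are exactly the independent subsets of $J_\lambda$ that meet $J$. This amounts to two conditions:
\begin{itemize}
\item[(1)] $\{j\}$ is a hole of $V$ for every $j\in J$;
\item[(2)] $J^c$ contains no hole of $V$.
\end{itemize}
By \eqref{hole}, condition (1) says that $M(\lambda,J)\twoheadrightarrow V$. Condition (2) is equivalent to $\Sigma_J\subseteq\wt V$: one direction is part (a), and the other holds because $\lambda_H\in\Sigma_J$ whenever $H\subseteq J^c$. Now $\dim M(\lambda)_\nu=1$ for $\nu\in\Sigma_J$. So (2) says that $N$ has no weight in $\Sigma_J$. Equivalently $N\subseteq N(\lambda,J)$, that is, $V\twoheadrightarrow M(\lambda)/N(\lambda,J)$.

\medskip\noindent
\underline{Part (c)}: Let $X$ be the direct sum of the modules $M(\lambda,J)$, over all $J\subseteq J_\lambda$ that meet every hole of $V$. It is nonzero, because $J=J_\lambda$ occurs. Let $H\subseteq J_\lambda$ be independent. If $H$ is a hole of $V$, then $\lambda_H\notin\wt X$ by \eqref{pvm}. If $H$ is not a hole, then it contains no hole. So $J=J_\lambda\setminus H$ meets every hole, and $\lambda_H\in\wt M(\lambda,J)\subseteq\wt X$. Thus $\wt X$ and $\wt V$ contain the same weights $\lambda_H$. Theorem \ref{thmA}, applied in both directions, gives $\wt V=\wt X$.

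Finally, let $V=L(\lambda)$. For $j\in J_\lambda$, the vector $f_{\{j\}}v_\lambda$ is killed by every $e_i$, by (F1) and \eqref{sl2}. So it vanishes, by simplicity. Hence every singleton in $J_\lambda$ is a hole, and $J=J_\lambda$ is the only term of the union. \qed

\begin{thebibliography}{9}

\bibitem{DK} G. Dhillon and A. Khare, The weights of simple modules in Category $\mathcal{O}$ for Kac--Moody algebras, J. Algebra 603 (2022) 164--200.

\bibitem{Fernando} S. L. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, Trans. Amer. Math. Soc. 322 (1990) 757--781.

\bibitem{Kac} V. G. Kac, Infinite-dimensional Lie algebras, third edition, Cambridge University Press, Cambridge, 1990.

\bibitem{Khare} A. Khare, Faces and maximizer subsets of highest weight modules, J. Algebra 455 (2016) 32--76.

\bibitem{KT} A. Khare and G. Krishna Teja, A weight-formula for all highest weight modules, and a higher order parabolic category $\mathcal{O}$, arXiv:2203.05515.

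\bibitem{PT} S. Pal and G. Krishna Teja, Weights and characters of highest weight modules, arXiv:2505.08102.

\bibitem{Moving} G. Krishna Teja, Moving between weights of weight modules, arXiv:2012.07775.

\bibitem{Teja} G. Krishna Teja, Minkowski difference weight formulas, arXiv:2409.12802.

\end{thebibliography}

\end{document}
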